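\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\pp}{{\mathbf P}}
\newcommand{\bp}{\overline{\mathbf P}}
\newcommand{\bx}{\overline X}
\newcommand{\fx}{{\mathfrak X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\Hom}{\operatorname{Hom}}
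\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\htor}{H_{\mathrm{toric}}}
\newcommand{\hres}{H_{\mathrm{res}}}

\begin{document}

\title[Standard conjectures for Calabi-Yau deformations]
{On the standard conjectures for deformations of Calabi-Yau hypersurfaces in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The marginal operators of the B-model on a Calabi-Yau manifold $X$ form the piece $H^1(X,\cT_X)$ of its chiral ring. For the hypersurfaces in Batyrev's mirror construction \cite{b}, Mavlyutov \cite{m1} split this space into a polynomial and a non-polynomial part, and described the middle cohomology of $X$ in terms of the toric strata. A non-polynomial deformation takes $X$ out of its toric variety, and some of the strata disappear. Thus toric methods see, in general, only a proper subvariety of the moduli space. Statements about topology and Hodge numbers extend to the rest of it automatically. Statements about algebraic cycles do not.

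The basic statement of the second kind is Grothendieck's Lefschetz standard conjecture $B(X)$. It says that, for an ample class $L$ on an $n$-dimensional projective manifold $X$, the inverse of
$$L^k:H^{n-k}(X)\longrightarrow H^{n+k}(X)$$
is induced by an algebraic cycle on $X\times X$. Over $\CC$ it implies all the other standard conjectures \cite{kl}. It is elementary for ample hypersurfaces in smooth toric varieties. However, Batyrev's hypersurfaces are only semiample, and they carry the cohomology of varieties of general type outside the middle degree.

In this paper we prove the conjecture on the whole moduli space:

\smallskip
\emph{The standard conjectures hold for every Calabi-Yau manifold which is deformation equivalent to a smooth Batyrev hypersurface, in every dimension.}
\smallskip

\noindent
The same is true for resolved complete intersections of ample divisors; see Theorem~\ref{t:main}. In particular, on all products of these manifolds the K\"unneth projectors are algebraic, and homological and numerical equivalence coincide.

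The closest earlier results concern hyperk\"ahler manifolds. Charles and Markman \cite{cm} proved the standard conjectures for all projective deformations of Hilbert schemes of K3 surfaces, and Hartlieb and Shah \cite{hs} did so for the type OG10. They move cycles through the moduli space by means of hyperholomorphic sheaves, which are not available here. For Calabi-Yau threefolds the conjecture follows from the Lefschetz theorem on $(1,1)$-classes. For an undeformed toric hypersurface it can be deduced from the decomposition theorem for toric maps \cite{dmm}, and we claim no novelty in that case. Non-polynomial deformations were constructed in \cite{m2,m3}, but we use no explicit model of them. Our proof does not cover general nef-partitions, and it does not give the Hodge conjecture for these manifolds.

Here is how the paper is organized. Section~\ref{s:tor} fixes the notation and compares $X$ with a derived equivalent orbifold, whose fan uses only the vertices of the reflexive polytope.

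In Section~\ref{s:rel} we regard $H^*(X)$ as a module over the correspondences relative to the contraction of $X$ onto its ample model. As in \cite{bm}, each stratum contributes a multiplicity space. On this space we find operators of rank one, built from line bundles on the orbifold and from certain functors $\Theta$. The use of relative correspondences for the Lefschetz conjecture follows \cite{ch,acls}.

Section~\ref{s:def} introduces the algebra $\cA$ of correspondences which stay algebraic under all deformations. An autoequivalence of the derived category need not belong to $\cA$, because it may act nontrivially on the chiral ring. We show that it normalizes $\cA$.

In Section~\ref{s:nc} we prove that the functors $\Theta$ deform. The reason is that every deformation of $X$ induces, locally, a flat \emph{noncommutative} deformation of the homogeneous coordinate ring of the orbifold.

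Section~\ref{s:main} combines these facts to show that the deformable correspondences act semisimply on each multiplicity space, and deduces the standard conjectures.

\section{Toric hypersurfaces}\label{s:tor}

In this section we describe the manifolds to be studied and their local structure. Cohomology has complex coefficients unless stated otherwise. Our reference for toric geometry is \cite{cls}.

Let $N$ be a lattice of rank $d$, let $\nabla\subset N_\RR$ be a reflexive polytope, and let $\bp$ be the toric Fano variety of the fan $\overline\Sigma$ of cones over the faces of $\nabla$. Let $\bx\subset\bp$ be a general complete intersection of $r$ ample Cartier divisors whose sum is anticanonical, with $n=d-r\ge3$. It is \emph{regular}, that is, transversal to all orbits. Choose a projective simplicial subdivision $\Sigma$ of $\overline\Sigma$ whose rays pass through lattice points of $\partial\nabla$. Let $\pi:\pp\to\bp$ be the corresponding morphism, and put $X=\pi^{-1}(\bx)$. \emph{We assume that $X$ is smooth.} For $r=1$ these are the hypersurfaces of \cite{b}.

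By adjunction and the Koszul complex,
\begin{equation}\label{e:cy}
\Omega^n_X\simeq\cO_X,\qquad H^i(X,\cO_X)=0\quad\text{for }0<i<n.
\end{equation}

\begin{defn}
A manifold is \emph{of Batyrev type} if it is joined to such an $X$ by a chain of smooth families of compact K\"ahler manifolds over connected bases.
\end{defn}

Such a manifold again satisfies (\ref{e:cy}), and is therefore projective.

A \emph{stratum} $Z$ of $\bx$ is a connected component of the intersection of $\bx$ with an orbit ${\mathbf T}_\sigma$, $\sigma\in\overline\Sigma$. Let $U$ be the affine toric variety of $\sigma$ with respect to the lattice $N\cap\RR\sigma$, and let $o\in U$ be its fixed point. Let $Y\to U$ be the toric morphism given by the subdivision of $\sigma$ in $\Sigma$. The chart of $\bp$ corresponding to $\sigma$ is $U\times{\mathbf T}_\sigma$. By regularity, the projection from $\bx$ to $U$ is smooth along $Z$. So $Z$ has an open neighborhood $V\subset\bx$ with a smooth morphism
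\begin{equation}\label{e:loc}
q:V\to U,\qquad q^{-1}(o)=Z,\qquad\pi^{-1}(V)=V\times_UY.
\end{equation}
In particular, $Y$ is smooth. Its canonical bundle is trivial.

Next choose a projective simplicial subdivision $\Sigma'$ of $\overline\Sigma$ \emph{with no new rays}. Let $\cX$ be the preimage of $\bx$ in the smooth toric stack of $\Sigma'$, and let $\cY\to U$ be the toric stack of the induced subdivision of $\sigma$. Over $V$ the stack $\cX$ is $V\times_U\cY$.

Let $e_1,\dots,e_m$ be the generators of $\sigma$; they are the vertices of a face of $\nabla$. The coordinate ring $S=\CC[x_1,\dots,x_m]$ of $\cY$ is graded by the divisor class group $C$ of $U$, and $S_0=\CC[U]$. We write $\beta_a=\deg x_a$. Each $\alpha\in C$ gives a line bundle $\cO(\alpha)$ on $\cY$. We represent $\alpha$ by an invariant divisor, and so obtain a line bundle $\cO_\cX(\alpha)$ on $\cX$ which equals $q^*\cO(\alpha)$ over $V$.

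The next lemma is the reason for using only the vertices. Its analogue on $Y$ fails for the lattice points inside the edges of $\nabla$, which are the source of the non-polynomial deformations in \cite{m1}.

\begin{lem}\label{l:van}
We have $H^0(\cY,\cO(\alpha))=S_\alpha$ for all $\alpha\in C$, and $H^1(\cY,\cO(\beta_a))=0$ for all $a$.
\end{lem}

\begin{proof}
The first statement is standard. For the second, let $P$ be the convex hull of $e_1,\dots,e_m$, triangulated by $\Sigma'$. By \cite[Theorem~9.1.3]{cls}, the part of $H^1$ of weight $u$ is the reduced cohomology $\widetilde H^0$ of the full subcomplex on the vertices
$$J=\{e_c:\langle u,e_c\rangle<-\delta_{ac}\}.$$
It suffices to find an affine function $\ell$ on $P$ which is negative at the vertices in $J$ and at no others. Indeed, the subcomplex is then a deformation retract of the convex set $\{\ell<0\}$.

If $\langle u,e_a\rangle\ne-1$, take $\ell=u$. Otherwise, since $e_a$ is a vertex of $P$, there is an affine function $\ell'$ which vanishes at $e_a$ and is negative at the other vertices. Take $\ell=u+1+\epsilon\ell'$ with small $\epsilon>0$.
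\end{proof}

\begin{pr}\label{p:kaw}
There is a Fourier-Mukai equivalence $\Phi:D^b(\cX)\to D^b(X)$, linear over $\bx$, whose restriction over each $V$ is the base change along $q$ of a $U$-linear equivalence $\Phi_\sigma:D^b(\cY)\to D^b(Y)$.
\end{pr}

\begin{proof}
In the secondary fan of the ray generators of $\Sigma$, the chambers whose closures contain the anticanonical class correspond to the projective simplicial subdivisions of $\overline\Sigma$. Join the chambers of $\Sigma'$ and $\Sigma$ by a general path near this class. Every wall which it crosses contains the anticanonical class, and hence is crepant. For a crepant wall crossing of toric stacks, pull-back to the common toric blow-up followed by push-forward is a derived equivalence; see \cite[Theorem~4.2]{ka} and \cite{cijs}.

All these stacks map to $\bp$, and over $U\times{\mathbf T}_\sigma$ they are products with ${\mathbf T}_\sigma$. The functors, their adjoints and the adjunction morphisms commute with flat base change. So the functors are equivalences over $U$, and then over $V$. The sets $V$ cover $\bx$. Hence the pull-push functors between the preimages of $\bx$ are equivalences, and we let $\Phi$ be their composition.
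\end{proof}

\section{Relative correspondences}\label{s:rel}

Here we study the action on $H^*(X)$ of the convolution algebra
$$\cE=H^{BM}_{\mathrm{even}}(X\times_{\bx}X)=\bigoplus_j\Hom(R\pi_*\CC_X,R\pi_*\CC_X[2j])$$
(see \cite[Section~8.6]{cg}). It is graded, and cup products with divisor classes come from it.

For a stratum $Z$ as in (\ref{e:loc}), let $F\subset Y$ be the fiber over $o$, and put
$$W_Z=\im\bigl(H^*_F(Y)\to H^*(Y)\bigr).$$
This is the quotient of $H^*_F(Y)$ by the radical of the intersection form. By the decomposition theorem \cite{bbd}, it is also the graded multiplicity space of the skyscraper sheaf at $o$ in the direct image of $\CC_Y$. The summands of $R\pi_*\CC_\pp$ are shifts of intersection complexes of orbit closures with constant coefficients \cite{dmm}. Restricting to $\bx$, we get
\begin{equation}\label{e:dec}
R\pi_*\CC_X\simeq\bigoplus_Z IC_{\overline Z}[-\dim Z]\otimes W_Z,
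\end{equation}
where $IC_{\overline Z}$ is normalized to be perverse.

The groups $\Ext^{>0}(IC_{\overline Z},IC_{\overline Z'})$ give an ideal $\mathcal N\subset\cE$, with quotient $\prod_Z\End(W_Z)$. Thus each $W_Z$ is a graded $\cE$-module. The action of a class on $W_Z$ depends only on its restriction over a neighborhood of one point of $Z$. If this restriction is pulled back by $q$ from $Y\times_UY$, the action can be computed on $Y$. Transposition of correspondences is Verdier duality, so on $W_Z$ it is the adjoint for the intersection form.

Let $h\in H^2(X)$ be the pull-back of the anticanonical class of $\bp$. It commutes with the action of $\cE$, so that
$$H_\circ=\ker h/(\ker h\cap\im h)$$
is an $\cE$-module.

\begin{lem}\label{l:mod}
The module $H_\circ$ is a direct sum of copies of the modules $W_Z$.
\end{lem}

\begin{proof}
Let $H^{(j)}=\bigoplus_Z{\mathbb H}^j(\bx,IC_{\overline Z})\otimes W_Z\subset H^*(X)$. The hard Lefschetz theorem for intersection cohomology gives
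$$\ker h\subset\bigoplus_{j\ge0}H^{(j)},\qquad\bigoplus_{j>0}H^{(j)}\subset\im h.$$
The ideal $\mathcal N$ raises $j$. Hence it acts by zero on $H_\circ$.
\end{proof}

Following \cite{m1}, let $\htor^*$ be the image of $H^*(\pp)$ in $H^*(X)$. It is generated by divisors. Let $\hres^*$ be its orthogonal complement. For $r=1$ the next lemma follows from \cite[Section~5]{m1}.

\begin{lem}\label{l:res}
We have $H^*(X)=\htor^*\oplus\hres^*$, $\im h\subset\htor^*$ and $\hres^*\subset\ker h$.
\end{lem}

\begin{proof}
The universal complete intersection is a fiber product of projective bundles over the orbifold $\pp$. By the global invariant cycle theorem, $\htor^*$ is the space of monodromy invariants. Monodromy is semisimple, so the Poincar\'e pairing is nondegenerate on this space \cite{d}. This gives the direct sum.

The complement of $\bx$ in $\bp$ is a union of $r$ affine open sets. So the weak Lefschetz theorem, applied to the summands of $R\pi_*\CC_\pp$, shows that $H^{(j)}\subset\htor^*$ for $j<0$. By hard Lefschetz, $\im h$ lies in the $\CC[h]$-module generated by these spaces. Finally, $\hres^*\subset(\im h)^\perp=\ker h$.
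\end{proof}

We now describe $W_Z$ in terms of sheaves. The Bia{\l}ynicki-Birula decomposition paves $F$ by affine spaces, so $H^*_F(Y)$ is spanned by algebraic classes. Let $K$ be the complexified Grothendieck group of coherent sheaves on $\cY$ supported over $o$, with its Euler form $\chi$. By Riemann-Roch, $\Phi_\sigma$ and the Mukai vector $\mathrm{ch}\cdot\sqrt{\mathrm{td}}$ identify $W_Z$ with the quotient of $K$ by the radical of $\chi$. The form $\chi$ becomes the intersection form, twisted by the sign $(-1)^j$ in degree $2j$. Put
$$\langle v,w\rangle=\chi(\bar v,w).$$
This form on $W_Z$ is nondegenerate, and it is Hermitian or skew-Hermitian.

A Fourier-Mukai kernel supported on $Y\times_UY$ acts on $W_Z$ through its Mukai vector with supports. By Riemann-Roch, this is the action of the functor on $K$. In particular, tensor products with line bundles on $\cY$ give an action of $C$ on $W_Z$ by isometries. We will use only the torsion subgroup $G\subset C$.

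\begin{defn}\label{d:theta}
Let $\lambda:C\to\RR$ be a homomorphism with kernel $G$, and put
$$I_+=\{a:\lambda(\beta_a)>0\},\qquad I_0=\{a:\beta_a\in G\}.$$
For $\alpha\in C$ define sheaves on $\cY$ by
$$\cF_\alpha=\cO(\alpha)/(x_a:a\in I_+),\qquad\cG_\alpha=\cO(\alpha)/(x_a:a\in I_+\cup I_0).$$
The algebra
$$E=\bigoplus_{\gamma,\gamma'\in G}\CC[x_a:a\in I_0]_{\gamma'-\gamma}$$
acts on $\cF=\bigoplus_{\gamma\in G}\cF_{\alpha+\gamma}$ by multiplication. We set
$$\Theta_{\lambda,\alpha}(-)=\RHom(\cF,-)\lot_E\cF.$$
\end{defn}

The algebra $E$ is the skew group algebra of a finite abelian group over a polynomial ring. So it has a finite Koszul resolution as a bimodule. Hence $\Theta_{\lambda,\alpha}$ has a bounded coherent kernel, supported on the fiber product over $U$.

\begin{pr}\label{p:rank}
The space $W_Z$ is spanned by vectors $v$ such that the operator $w\mapsto\langle v,w\rangle v$ is a linear combination of operators $\Theta_{\lambda,\alpha}\circ\gamma$ with $\gamma\in G$.
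\end{pr}

\begin{proof}
A point of $\CC^m$ lies over $o$ if and only if no nonconstant monomial in its nonzero coordinates has degree $0$. This means that some $\lambda$ is negative on the degrees of these coordinates, and we may perturb $\lambda$ so that its kernel is $G$. Thus the preimage of $o$ is the union over $\lambda$ of the subspaces $\{x_a=0:a\in I_+\cup I_0\}$. A finite graded module supported on this union has a filtration whose quotients are modules on single subspaces, and these have finite graded free resolutions there. So the classes $[\cG_\alpha]$, for all $\lambda$ and $\alpha$, span $K$.

Fix $\lambda$ and $\alpha$. If a sheaf $\cG$ is supported over $o$, then $\Ext^*(\cF,\cG)$ is finite dimensional, and the variables in $E$ act nilpotently on it. The simple $E$-modules with this property are one-dimensional and are indexed by $\gamma\in G$. By the Koszul resolution, $-\lot_E\cF$ takes them to the sheaves $\cG_{\alpha+\gamma}$. Therefore
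$$\Theta_{\lambda,\alpha}(w)=\sum_{\gamma\in G}\chi(\cF_{\alpha+\gamma},w)\,[\cG_{\alpha+\gamma}],\qquad w\in K.$$

For a character $\varepsilon$ of $G$, put $e=|G|^{-1}\sum_\gamma\varepsilon(\gamma)^{-1}\gamma$ and $v=e[\cG_\alpha]$. These vectors span $W_Z$. Since $\chi(\cF_{\alpha+\gamma},ew)=\varepsilon(\gamma)^{-1}\chi(\cF_\alpha,ew)$, we get
$$\Theta_{\lambda,\alpha}(ew)=|G|\,\chi(\cF_\alpha,ew)\,v.$$
On the other hand, the Koszul complex of the variables $x_a$, $a\in I_0$, gives
$$\langle v,w\rangle=\chi(\cG_\alpha,ew)=c\,\chi(\cF_\alpha,ew),\qquad c=\prod_{a\in I_0}(1-\varepsilon(\beta_a)).$$
Hence $\langle v,w\rangle v=c\,|G|^{-1}\Theta_{\lambda,\alpha}(ew)$.
\end{proof}

\section{Deformations of correspondences}\label{s:def}

In this section $X$ can be any projective manifold of dimension $n\ge3$ satisfying (\ref{e:cy}).

By the Bogomolov-Tian-Todorov theorem, the universal formal deformation of $X$ has a power series ring $R=\CC[[t_1,\dots,t_s]]$ as its base. Line bundles extend to it because $H^2(X,\cO_X)=0$. So it comes from a smooth projective scheme $\fx\to\Spec R$. Let $X_{\mathrm{gen}}$ be the geometric generic fiber.

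Smooth proper base change identifies the $\ell$-adic cohomology of all geometric fibers, and algebraic classes stay algebraic under specialization. Thus the classes of algebraic cycles on $X_{\mathrm{gen}}\times X_{\mathrm{gen}}$ lie in $H^*(X\times X,\QQ)$.

\begin{defn}
Let $\cA\subset\End H^*(X)$ be the complex span of these classes.
\end{defn}

This is a graded algebra, stable under transposition and complex conjugation. It contains cup products with divisors, and exterior products of polynomials in divisor classes. It also contains the Mukai vector of every perfect complex on $X\times X$ which extends to $\fx\times_R\fx$.

\begin{lem}\label{l:crit}
Let $L$ be ample on $X$. Suppose that for each $k\ge0$ some $a\in\cA$ satisfies $aL^k=1$ on $H^{n-k}(X)$. Then $B(X')$ holds for every $X'$ deformation equivalent to $X$.
\end{lem}

\begin{proof}
The condition on $a$ is linear and defined over $\QQ$. So we can take $a$ rational and of degree $-2k$, which gives $B(X_{\mathrm{gen}})$.

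The conjecture $B$ is independent of the polarization \cite{kl}. It is unchanged by extensions of an algebraically closed ground field, and it is preserved by specialization. So it suffices to show that the validity of $B(X'_{\mathrm{gen}})$ is locally constant as $X'$ varies. Embed $X'$ by a very ample line bundle $L'$. Since $H^1(X',L')=H^2(X',\cO)=0$, the Hilbert scheme is formally smooth over the deformation space of $X'$. Hence it is smooth near $[X']$, and its component through $[X']$ contains all small deformations $X''$ of $X'$. After a field extension, each $X''_{\mathrm{gen}}$ is the geometric generic member of this component.
\end{proof}

The next proposition uses the deformation theory of Fourier-Mukai kernels developed in \cite{t,hms}.

\begin{pr}\label{p:norm}
Every Fourier-Mukai autoequivalence $\phi$ of $D^b(X)$, acting on $H^*(X)$, satisfies $\phi\cA\phi^{-1}=\cA$.
\end{pr}

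\begin{proof}
Let $\cQ$ be the kernel of $\phi$. Convolution with $\cQ$ and the Hochschild-Kostant-Rosenberg isomorphism give
$$\Ext^2(\cQ,\cQ)\simeq H^2(X,\cO_X)\oplus H^1(X,\cT_X)\oplus H^0(X,\wedge^2\cT_X).$$
The outer terms vanish by (\ref{e:cy}), since $\wedge^2\cT_X\simeq\Omega_X^{n-2}$. The resulting isomorphism $H^1(X,\cT_X)\to\Ext^2(\cQ,\cQ)$ is, up to sign, contraction with the Atiyah class of $\cQ$ along the first factor \cite{t}.

We construct, order by order, a deformation $\fx'$ of $X$ over $R$ and an extension of $\cQ$ to $\fx'\times_R\fx$. At each step the next order of $\fx'$ exists, because deformations are unobstructed. Its choices form a torsor under $H^1(X,\cT_X)\otimes I$, where $I$ is the kernel of the small extension. The obstruction to extending the kernel lies in $\Ext^2(\cQ,\cQ)\otimes I$. By \cite{ht}, a change of $\fx'$ by $\xi$ changes the obstruction by the contraction of $\xi$ with the Atiyah class. So one choice makes it vanish.

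The deformation $\fx'$ is the pull-back of $\fx$ by a local homomorphism $R\to R$. The formal kernel comes from a perfect complex on $\fx'\times_R\fx$, by the existence theorem \cite[Proposition~3.6.1]{l}. Its shifted dual extends the kernel of $\phi^{-1}$. The classes spanning $\cA$ are algebraic on all geometric fibers of $\fx$, and hence on the geometric generic fiber of $\fx'$. Composing with the two kernels, we get $\phi\cA\phi^{-1}\subset\cA$. The dimensions are equal.
\end{proof}

\begin{rem}
Suppose that a group $\Gamma$ of autoequivalences contains $-\otimes L$ and acts semisimply on $H^*(X)$. The $\Gamma$-conjugates of $L$ generate the image of the group algebra of a normal subgroup. This algebra is semisimple by Clifford's theorem, and it lies in $\cA$. So it contains an element $a$ with $L^kaL^k=L^k$, and Lemma~\ref{l:crit} applies to the component of $a$ of degree $-2k$. Kontsevich's conjecture that the monodromy of the mirror family is realized by autoequivalences (see \cite{bh}) predicts such a group. This motivates our proof, although we will not construct $\Gamma$.
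\end{rem}

\section{Noncommutative coordinate rings}\label{s:nc}

We return to the situation of Section~\ref{s:tor}. Let $\cE'\subset\cE$ be the subalgebra of those classes whose action on $H^*(X)$ lies in $\cA$. The goal of this section is to realize the operators $\Theta_{\lambda,\alpha}$ by elements of $\cE'$.

The line bundle with class $h$ is nef and big, so its positive powers have no higher cohomology. Hence their sections extend to $\fx$. They define a morphism $\fx\to\overline\fx$ to a flat projective $R$-scheme, with special fiber $X\to\bx$. Fix a stratum $Z$ and a closed point $z\in Z$, and put
$$B=\cO_{\overline\fx,z},\qquad B_0=B\otimes_R\CC=\cO_{\bx,z},\qquad\fx_B=\fx\times_{\overline\fx}\Spec B.$$
By (\ref{e:loc}), $B_0$ is flat over $S_0$. Let $S'=B_0\otimes_{S_0}S$.

We need the following form of cohomology and base change. It holds for any noetherian local ring $B$ with a local homomorphism $R\to B$.

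\begin{lem}\label{l:bc}
Let $Q$ be a bounded above complex of $B$-modules with finitely generated cohomology, and let $\overline Q=Q\lot_R\CC$.

{\rm(i)} If $H^i(\overline Q)=0$, then $H^i(Q)=0$ and $H^{i-1}(Q)\to H^{i-1}(\overline Q)$ is onto.

{\rm(ii)} If $H^i(\overline Q)=0$ for $i<0$ and $H^0(Q)\to H^0(\overline Q)$ is onto, then $H^0(Q)$ is flat over $R$, and $H^0(Q)\otimes_R\CC=H^0(\overline Q)$.
\end{lem}

\begin{proof}
Let $Q_0=Q$, and let $Q_j$ be the cone of $t_j$ on $Q_{j-1}$, so that $Q_s=\overline Q$. In (i), Nakayama's lemma and descending induction give $H^i(Q_j)=0$ for all $j$. Both claims follow.

In (ii), $Q$ has no negative cohomology by (i). Let $Q'=\tau_{\ge1}Q$. The surjectivity gives $H^0(\overline{Q'})=0$, so $H^0(Q'_j)=0$ for all $j$. By ascending induction, all $Q'_j$ lie in degrees $\ge1$. Hence $H^0(Q)\lot_R\CC\simeq H^0(\overline Q)$, and the local criterion of flatness applies.
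\end{proof}

For $\alpha\in C$, the complex $\Phi(\cO_\cX(\alpha))$ on $X$ has self-extensions $H^*(\cX,\cO)=H^*(X,\cO)$. These vanish in negative degrees and in degree $2$. So the complex extends to a perfect complex on $\fx$, by \cite{l}. Let $\mathfrak L_\alpha$ be the restriction of this extension to $\fx_B$.

\begin{defn}
Let $\sS$ be the $B$-linear category whose objects are the elements of $C$, with morphisms
$$\sS(\alpha',\alpha)=\Hom(\mathfrak L_{\alpha'},\mathfrak L_\alpha).$$
\end{defn}

\begin{pr}\label{p:flat}
The groups $\Ext^i(\mathfrak L_{\alpha'},\mathfrak L_\alpha)$ vanish for $i<0$. The finite $B$-modules $\sS(\alpha',\alpha)$ are flat over $R$, and
$$\sS(\alpha',\alpha)\otimes_R\CC=S'_{\alpha-\alpha'},$$
compatibly with composition.
\end{pr}

\begin{proof}
The complex $Q=\RHom(\mathfrak L_{\alpha'},\mathfrak L_\alpha)$ has finitely generated cohomology, since $\fx_B$ is proper over $B$. By Proposition~\ref{p:kaw},
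$$\overline Q=B_0\otimes_{S_0}R\Gamma(\cY,\cO(\alpha-\alpha')).$$
This lies in degrees $\ge0$, and $H^0(\overline Q)=S'_{\alpha-\alpha'}$. If $\alpha-\alpha'=\beta_a$, then $H^1(\overline Q)=0$ by Lemma~\ref{l:van}. So $x_a$ lifts to $H^0(Q)$, by Lemma~\ref{l:bc}(i). Composing such lifts, we can lift every monomial. Hence $H^0(Q)\to H^0(\overline Q)$ is onto for all $\alpha$ and $\alpha'$, and Lemma~\ref{l:bc} finishes the proof.
\end{proof}

\begin{rem}
The lifts of the variables need not commute. When $\sigma$ is the cone over an edge, the possible relations are modeled on the deformations of Kleinian singularities in \cite{cbh}. In particular, the equations $x_a=0$ no longer define subvarieties.
\end{rem}

Let $\mathsf H$ be the $B$-linear dg category of perfect complexes on $\fx_B$ with objects $\mathfrak L_\alpha$. It has no negative cohomology, so we have dg functors
$$\sS\xleftarrow{\ \sim\ }\tau_{\le0}\mathsf H\longrightarrow\mathsf H.$$
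They give a $B$-linear dg functor $\Psi$ from perfect right $\sS$-modules to perfect complexes on $\fx_B$. It takes the projective module $P_\alpha=\sS(-,\alpha)$ to $\mathfrak L_\alpha$. By Proposition~\ref{p:flat}, the truncation commutes with $-\lot_R\CC$. So the reduction of $\Psi$ takes a graded $S'$-module to the image under $\Phi$ of its associated sheaf.

Now fix $\lambda$. The sheaves $\cF_\alpha$ behave like the standard modules of a highest weight category; the same weight argument underlies the window theorems of \cite{bfk,hl}. This is why they deform.

\begin{lem}\label{l:std}
For each $\alpha$ there is a right $\sS$-module $\Delta_\alpha$, flat over $R$, which lifts $S'(\alpha)/(x_a:a\in I_+)$ and has a finite resolution with terms
$$Q_j=\bigoplus_{J\subset I_+,\ |J|=j}P_{\alpha-\sum_{a\in J}\beta_a}.$$
For $\Delta=\bigoplus_{\gamma\in G}\Delta_{\alpha+\gamma}$, the complex $\RHom_\sS(\Delta,\Delta)$ is concentrated in degree $0$. It is a finite $B$-algebra $\mathfrak E$, flat over $R$, with $\mathfrak E\otimes_R\CC=B_0\otimes_{S_0}E$.
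\end{lem}

\begin{proof}
Call $\alpha'$ \emph{lower} if $\lambda(\alpha')<\lambda(\alpha)$. The variables outside $I_+$ have $\lambda\le0$. Hence $S'/(x_a:a\in I_+)$ vanishes in degree $\alpha-\alpha'$ for lower $\alpha'$. In other words, the Koszul resolution $\overline Q$ is exact everywhere when evaluated at a lower object. Also, the generators of $Q_j$ are lower for $j\ge1$.

We lift the Koszul differentials one at a time. Lift the first one arbitrarily. Suppose that we have a complex $Q_j\to\dots\to Q_0$ with $j\ge1$. On a generator $\alpha'$ of $Q_{j+1}$, the next Koszul differential is a cycle in $\overline Q_j(\alpha')$. Since $\overline Q(\alpha')$ is exact at $\overline Q_{j-1}(\alpha')$, Lemma~\ref{l:bc}(i) lifts it to a cycle in $Q_j(\alpha')$. This defines the next differential.

By Lemma~\ref{l:bc}, the resulting complex $Q$ resolves a flat module $\Delta_\alpha$ with the required reduction, and $\Delta_\alpha$ vanishes on lower objects. Since $\lambda$ is zero on $G$, it follows that
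$$\RHom_\sS(\Delta_{\alpha+\gamma},\Delta_{\alpha+\gamma'})=\Delta_{\alpha+\gamma'}(\alpha+\gamma).$$
The reduction of the right side is the part of $S'/(x_a:a\in I_+)$ of degree $\gamma'-\gamma$. This part involves only the variables in $I_0$.
\end{proof}

\begin{thm}\label{t:def}
For every stratum $Z$ and all $\lambda$ and $\alpha$, some element of $\cE'$ acts on $W_Z$ as $\Theta_{\lambda,\alpha}$.
\end{thm}

\begin{proof}
The perfect complex $\mathfrak F=\Psi(\Delta)$ carries a $B$-linear dg action of $\mathfrak E$. On $\fx_B\times_R\fx_B$ consider
$$\cK=(\mathfrak F^\vee\boxtimes\mathfrak F)\lot_{\mathfrak E\otimes_R\mathfrak E^{\mathrm{op}}}\mathfrak E,$$
the kernel of $\RHom(\mathfrak F,-)\lot_{\mathfrak E}\mathfrak F$. The ring $\mathfrak E\otimes_R\mathfrak E^{\mathrm{op}}$ is finite over the noetherian ring $B\otimes_RB$. So $\mathfrak E$ has a resolution by finite free bimodules, and $\cK$ is bounded above with coherent cohomology. Since $B$ is central in $\mathfrak E$, its two actions on the cohomology agree. Thus the cohomology sheaves of $\cK$ live on $\fx_B\times_B\fx_B$.

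Let $\cK_\sigma$ be the kernel of $\Phi_\sigma\Theta_{\lambda,\alpha}\Phi_\sigma^{-1}$ on $Y\times Y$. By Lemma~\ref{l:std}, the reduction of the pair $(\mathfrak F,\mathfrak E)$ is the flat base change of $(\Phi_\sigma\cF,E)$ from $S_0$ to $B_0$. So the cohomology sheaves of $\cK\lot_R\CC$ are the pull-backs by $q$ of those of $\cK_\sigma$, viewed on $Y\times_UY$. In particular, $\cK\lot_R\CC$ is bounded. The scheme $\fx_B\times_B\fx_B$ is proper over the local ring $B$, so its closed points lie in the special fiber. Lemma~\ref{l:bc}(i), applied at these points, shows that $\cK$ is bounded.

Extend the cohomology sheaves of $\cK$ to coherent sheaves on $\fx\times_{\overline\fx}\fx$, and let $\kappa$ be their alternating sum in the Grothendieck group. Its derived restriction $\kappa_0$ to the special fiber is a class on $X\times_{\bx}X$. Let $\theta\in\cE$ be the Mukai vector of $\kappa_0$. The scheme $\fx\times_R\fx$ is regular, so $\kappa$ gives the class of a perfect complex on it. Hence $\theta\in\cE'$.

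Over a neighborhood of $z$, the class $\kappa_0$ equals $q^*[\cK_\sigma]$, and the relative tangent bundle of $q$ is trivial. There $\theta$ is the pull-back of the Mukai vector of $\cK_\sigma$. So $\theta$ acts on $W_Z$ as $\Theta_{\lambda,\alpha}$.
\end{proof}

\section{The standard conjectures for manifolds of Batyrev type}\label{s:main}

We can now put the preceding sections together. Theorem~\ref{t:def} gives no control over the action of $\theta$ on the multiplicity spaces of the other strata. This does no harm, because semisimplicity can be checked on one module at a time.

\begin{pr}\label{p:ss}
Each $W_Z$ is a semisimple $\cE'$-module. Consequently, so is $H_\circ$.
\end{pr}

\begin{proof}
Let $\cA_Z$ be the image of $\cE'$ in $\End(W_Z)$. The algebra $\cE'$ is graded, and it is stable under transposition and complex conjugation. Hence $\cA_Z$ is closed under adjoints for $\langle\ ,\ \rangle$.

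For $\gamma\in G$, consider the autoequivalence
$$\phi=\Phi\circ(-\otimes\cO_\cX(\gamma))\circ\Phi^{-1}$$
of $D^b(X)$. By Proposition~\ref{p:kaw}, the kernels of $\phi$ and $\phi^{-1}$ define elements of $\cE$, which act on $W_Z$ as $\gamma$ and its inverse. Proposition~\ref{p:norm} then shows that $G$ normalizes $\cA_Z$. Therefore
$$\cB=\sum_{\gamma\in G}\cA_Z\,\gamma\subset\End(W_Z)$$
is an algebra, closed under adjoints. By Theorem~\ref{t:def} and Proposition~\ref{p:rank}, it contains the operators $w\mapsto\langle v,w\rangle v$ for a set of vectors $v$ spanning $W_Z$.

Let $M\subset W_Z$ be a $\cB$-submodule. Each of these vectors $v$ either is orthogonal to $M$ or lies in $M$. Hence $W_Z=M+M^\perp$, and the sum is direct because the form is nondegenerate. Since $\cB$ is closed under adjoints, $M^\perp$ is a submodule. Thus $W_Z$ is a semisimple $\cB$-module.

The Jacobson radical $\mathfrak r$ of $\cA_Z$ is normalized by $G$. So $\mathfrak r\cB$ is a nilpotent two-sided ideal of $\cB$, and it annihilates $W_Z$. Hence $\mathfrak r=0$. The last statement follows from Lemma~\ref{l:mod}.
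\end{proof}

\begin{thm}\label{t:main}
The Lefschetz standard conjecture holds for every manifold of Batyrev type.
\end{thm}

\begin{proof}
Let $L$ be the restriction to $X$ of an ample class on $\pp$, and fix $k\ge0$. We verify the hypothesis of Lemma~\ref{l:crit}.

Let $p$ be the projection of $H^*(X)$ onto $\hres^*$ given by Lemma~\ref{l:res}. It commutes with $L$. The algebra $\cA$ contains $\htor^*\otimes\htor^*$, which consists of all endomorphisms of $\htor^*$ extended by zero. So $p\in\cA$. For the same reason, some $a'\in\cA$ inverts $L^k$ on $\htor^{n-k}$ and vanishes on $\hres^*$.

By Proposition~\ref{p:ss}, the image of $\cE'$ in $\End(H_\circ)$ is a product of matrix algebras. In such an algebra the equation $bab=b$ can be solved for every $b$. So there is $a\in\cE'$ with
$$L^kaL^k=L^k\quad\text{on }H_\circ.$$
We may replace $a$ by its component of degree $-2k$.

Let $x\in\hres^{n-k}$. By Lemma~\ref{l:res}, $x$ lies in $\ker h$, and so
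$$L^kaL^kx-L^kx\in\im h\subset\htor^*.$$
Applying $p$, we get $L^k(paL^kx-x)=0$. The hard Lefschetz theorem gives $paL^kx=x$. Thus $pap+a'\in\cA$ inverts $L^k$ on all of $H^{n-k}(X)$.
\end{proof}

\begin{cor}
Let $X'$ be a finite product of manifolds of Batyrev type, or a projective manifold derived equivalent to such a product. Then all the standard conjectures hold for $X'$. In particular, its K\"unneth projectors are algebraic, and homological and numerical equivalence of cycles with rational coefficients coincide on all powers of $X'$.
\end{cor}

\begin{proof}
The conjecture $B$ is stable under products, and over $\CC$ it implies the others \cite{kl}. It therefore implies that the algebra of all algebraic self-correspondences in cohomology is semisimple \cite{j}. Conversely, if this algebra is semisimple, then solving $L^kaL^k=L^k$ in it gives $B$. A derived equivalence induces an isomorphism of these algebras.
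\end{proof}

\begin{rem}
For a general nef-partition, the divisors which cut out $\bx$ need not be ample. Then the inclusion $\im h\subset\htor^*$ of Lemma~\ref{l:res} can fail, because $X$ may fiber over a variety with transcendental cohomology. We do not know whether Theorem~\ref{t:main} holds for all deformations of these complete intersections.
\end{rem}

\end{document}
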